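# A short proof of the diagonalizability criterion for uniform flag bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz, Occhetta and Solá Conde gave a criterion for a uniform flag bundle on a Fano manifold of Picard number one to be diagonalizable. We give a short proof, under a slightly weaker hypothesis. It uses no Mori cones, no families of minimal sections and no rational quotient of the flag bundle. The same lemmas prove the other three theorems announced in their introduction.

## 1. The theorem

We work over $\mathbb C$. A *family of rational curves* on a smooth projective variety $X$ is an irreducible subvariety $M\subset\mathrm{RatCurves}^n(X)$. It has a universal $\mathbb P^1$-bundle $p:U\to M$ and an evaluation map $q:U\to X$. The family is *unsplit* if $M$ is proper, *dominating* if $q$ is dominant, and *complete* if $M$ is an irreducible component.

Let $G$ be a semisimple group, with maximal torus and Borel subgroup $T\subset B$ and simple roots $\alpha_1,\dots,\alpha_n$. As in [MOS, §2], we write a flag bundle on a simply connected $X$ as $E/B$, with $E$ a principal $G$-bundle. It is *diagonalizable* if $E$ reduces to $T$. Recall that a reduction of a principal bundle $F$ to a closed subgroup $K$ is a section of $F/K$.

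For a homomorphism $\mu:\mathbb G_m\to K$, let $K[\mu]$ be the principal $K$-bundle on $\mathbb P^1$ induced from $\mathcal O(1)$. The vector bundle it associates with a $K$-module is $\bigoplus\mathcal O(w)$, where $w$ runs over the weights of $\mu$ on that module.

By Grothendieck's theorem [Gr], every $G$-bundle on $\mathbb P^1$ is $G[\lambda]$ for a unique dominant cocharacter $\lambda$ of $T$. The bundle $E$ is *uniform of type $\lambda$* if $q^*E|_C\cong G[\lambda]$ for every fibre $C$ of $p$. Its *tag* consists of the integers $d_j=\langle\alpha_j,\lambda\rangle\ge0$.

For $d_j>0$, let $\Phi_j$ be the set of positive roots involving $\alpha_j$. Let $P_j\supset B$ be the maximal parabolic subgroup for which $\mathfrak g/\mathfrak p_j$ has weights $-\Phi_j$. Put
$$m_j=\#\{\alpha\in\Phi_j:\langle\alpha,\lambda\rangle=1\}.$$
If $d_j\ge2$, then $m_j=0$. If $d_j=1$, then $m_j$ counts the positive roots in which $\alpha_j$ has coefficient one and every other simple root involved has tag zero. Since roots have connected support, this is the number $m_j$ of [MOS].

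**Theorem.** *Let $X$ be a Fano manifold of Picard number one. Let $M$ be an unsplit, dominating, complete family of rational curves such that $q$ has connected fibres. Let $E$ be uniform of type $\lambda$. Assume, for each $j$ with $d_j=1$:*

$(*)$ *every $X$-morphism $\varphi:U\to E/P_j$ with $\dim\varphi(U)\le\dim X+m_j$ is constant on the general fibre of $q$.*

*Then $E$ reduces to $\lambda(\mathbb G_m)\subset T$. In particular, $E/B$ is diagonalizable.*

The main theorem of [MOS], Theorem 6.13, assumes $\operatorname{cdim}(q)>m_j$ whenever $d_j=1$. This says that every $X$-morphism from $U$ whose image has relative dimension at most $m_j$ is relatively constant. It implies $(*)$, so we recover that theorem in full.

Picard number one is a standing assumption in [MOS, §6], although it is not repeated in Theorem 6.13. It cannot be dropped. On $\mathbb P^4\times\mathbb P^2$, take the lines in the first factor and the flag bundle of $\mathcal O(1,0)\oplus\mathrm{pr}_2^*T_{\mathbb P^2}$. Then $m_j=2<\operatorname{cdim}(q)$, but the bundle is not diagonalizable.

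### Previous work and what is new

The only earlier proof I know is that of [MOS]. The related criterion in [MOS2, §2.6] relies on the lemmas of that paper.

I keep its outline, which is classical for vector bundles [OSS]: descend a canonical reduction from $U$ to $X$, apply a triviality criterion, and split by Kodaira vanishing. Lemma 1 below is the usual Grauert–Mülich estimate, and the idea of applying it one node at a time is from [MOS].

The simplification is that the constructions supporting this outline are replaced by direct arguments.

| Task | In [MOS] | Here |
|---|---|---|
| Construct the reduction on $U$ | Mori cones of flag bundles over $\mathbb P^1$, loci of minimal sections, and properness of their family (4.3, 4.5, 5.4) | Take the subbundle of $q^*\operatorname{ad}E$ generated by sections along the curves |
| Prove triviality | Rational quotient of the flag bundle, relative canonical classes and adjunction (2.1, 5.5) | A proper variety has finite image in an affine group |
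| Reach the torus | Auxiliary flag bundles and a cocycle calculation (§§3.1, 6.1) | Divide by one normal subgroup, then take sections of $\mathbb A^1$-bundles |

Lemma 2 also shows that only the general fibre of $q$ matters, without the quasi-elementary assumption discussed in [MOS, Remark 6.9].

Vector bundle versions of the triviality criterion appear in [AW] and [Pan]. Transport along chains, as in Lemma 3, is used in [Er, §4] under a connectedness assumption on the spaces of chains. The second half of Lemma 3 proves directly the case we need of a theorem of Biswas and dos Santos [BdS], in principal bundle form. None of these results is assumed below.

## 2. Standard facts

Besides Kodaira vanishing, we use four textbook facts.

**(A) Chains.** If $X$ has Picard number one and $M$ is unsplit, dominating and complete, then two general points are joined by a chain of $M$-curves [Ko, IV.4.14]. (Otherwise the quotient of $X$ by chains [Ko, IV.4.16] would give a nonzero effective divisor missing a general $M$-curve.)

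For any finite collection of unsplit families, the pairs joined by a chain of length $k$ form a closed subset of $X\times X$. So if general pairs are joined by chains, Baire's theorem gives one $k$ such that *all* pairs are joined by chains of length $k$.

**(B) Free curves.** Let $M$ be dominating and complete. A general member $f:\mathbb P^1\to X$ is free, meaning that $f^*T_X$ is globally generated. It also misses any prescribed closed set of codimension at least two.

The birational parametrizations of free members form a smooth open subset $H\subset\operatorname{Hom}(\mathbb P^1,X)$, with $T_fH=H^0(f^*T_X)$. There is a natural morphism $H\times\mathbb P^1\to U$ over $X$. It identifies each $\{f\}\times\mathbb P^1$ with a fibre of $p$, and it is dominant on each $H\times\{t\}$. See [Ko, II.1.7, II.2.15, II.3.7, II.3.11].

**(C) Simple connectedness.** A smooth projective rationally chain connected variety is simply connected ([Ko, IV.3.10] and [De, Corollary 4.18]).

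**(D) Grauert's theorem.** Let $A$ be a vector bundle on $U$ such that $h^0(A|_C)$ is the same for all fibres $C$ of $p$. Then $p_*A$ is a vector bundle with fibres $H^0(A|_C)$ [Ha, III.12.9].

## 3. Four lemmas

In Lemmas 1 and 2, $X$ and $M$ are as in the Theorem.

**Lemma 1 (dimension bound).** *Let $W\to X$ be smooth and let $\varphi:U\to W$ be an $X$-morphism. Suppose that on each fibre of $p$, the bundle $\varphi^*T_{W/X}$ is the sum of $\mathcal O(-1)^{\oplus m}$ and line bundles of degree at most $-2$. Then $\dim\varphi(U)\le\dim X+m$.*

*Proof.* Let $e:H\times\mathbb P^1\to W$ be the map induced by $\varphi$. Fix $f\in H$ and write $e_f=e(f,\cdot)$. Differentiating along $H$ gives a map of vector bundles on $\mathbb P^1$,
$$D:H^0(f^*T_X)\otimes\mathcal O\longrightarrow e_f^*T_W.$$
Its projection to $f^*T_X$ is the evaluation map. The kernel $\mathcal K$ of evaluation has corank $\dim X$. It is a sum of copies of $\mathcal O(-1)$, as one sees on each summand $\mathcal O(a)$, $a\ge0$, of $f^*T_X$.

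The map $D$ sends $\mathcal K$ into $e_f^*T_{W/X}$, and hence, for degree reasons, into $\mathcal O(-1)^{\oplus m}$. So $D$ has rank at most $\dim X+m$ at every $t\in\mathbb P^1$.

At $t$, the map $D$ is the differential at $f$ of $e(\cdot,t):H\to W$, whose image is dense in $\varphi(U)$. Generic smoothness gives the bound. ∎

**Lemma 2 (descent).** *If a morphism $\varphi$ from $U$ to a projective variety is constant on the general fibre of $q$, then it factors through $q$.*

*Proof.* Embed the target in $\mathbb P^r$. The image of $(q,\varphi)$ is generically one-to-one over $X$, so $\varphi=\psi\circ q$ for a rational map $\psi=[a_0:\dots:a_r]$. Here the $a_i$ are sections of a line bundle $L$, and their common zero set $\Delta$ has codimension at least two. We must show that $\Delta$ is empty.

The coordinates $b_i\in H^0(\varphi^*\mathcal O(1))$ of $\varphi$ have no common zero. The ratios $q^*a_i/b_i$ therefore glue to a section of $q^*L\otimes\varphi^*\mathcal O(-1)$ with zero set $q^{-1}(\Delta)$.

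A general $M$-curve misses $\Delta$ by (B). So this line bundle has degree zero on one fibre of $p$, and hence on all of them. On each fibre the section thus vanishes everywhere or nowhere. In other words, every $M$-curve meeting $\Delta$ lies in $\Delta$. Since $\Delta\ne X$, (A) forces $\Delta=\emptyset$. ∎

**Lemma 3 (triviality).** *Let $X$ be a smooth projective variety that is chain connected by finitely many unsplit families of rational curves. Let $K$ be a linear algebraic group. If a principal $K$-bundle $F$ on $X$ is trivial on the normalization of every curve in these families, then $F$ is trivial.*

*Proof.* Let $p:U\to M$ be the disjoint union of the families. We find a subvariety of $F$ that is proper over $\mathbb C$ and surjects onto $X$, and then show that it is a section.

Choose an embedding $K\subset GL_r$, so that $F$ lies in the frame bundle of a vector bundle $V$. By (D), $q^*V=p^*p_*q^*V$. This identifies $V_{q(u)}$ with $V_{q(u')}$, algebraically in $(u,u')\in U\times_MU$. The identification carries $F_{q(u)}$ to $F_{q(u')}$, because it is the identity in a trivialization of $F$ along the curve. We obtain a transport morphism
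$$\tau:F\times_XU\times_MU\longrightarrow F,\qquad \tau(z,u,u')\in F_{q(u')}.$$

Let $Z_0$ be a point of $F$, lying over $x\in X$, and set $Z_{i+1}=\tau(Z_i\times_XU\times_MU)$. Each $Z_i$ is proper over $\mathbb C$, since $U$ is. Its image in $X$ consists of the endpoints of chains of length $i$ starting at $x$. By the second part of (A), some $Z_k$ has an irreducible component $Z$ that surjects onto $X$.

The morphism
$$Z\times_XZ\longrightarrow K,\qquad (z,zg)\longmapsto g,$$
has proper source and affine target, so its image $\Sigma$ is finite. Hence $Z\to X$ is finite, and $\Gamma=\{g\in K:Zg=Z\}\subset\Sigma$ is a finite group.

For each of the finitely many $g\in\Sigma\setminus\Gamma$, the set $Z\cap Zg^{-1}$ has dimension less than $\dim X$. So the general fibre of $Z\to X$ is a single $\Gamma$-orbit. Thus $Z/\Gamma\to X$ is finite and birational, and it is an isomorphism because $X$ is normal.

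Since $\Gamma$ acts freely, $Z\to X$ is a connected finite étale cover. By (C) it is an isomorphism, so $F$ has a section. ∎

**Lemma 4 (splitting).** *Let $X$ be a Fano manifold of Picard number one and dimension at least two. Let $S\subset T$ be a subtorus, and let $R$ be the unipotent radical of a parabolic subgroup containing $B$. Then every principal $SR$-bundle on $X$ reduces to $S$.*

*Proof.* For any line bundle $L$, either $L\otimes\omega_X^{-1}$ or $L^{-1}$ is ample. In both cases $H^1(X,L)=0$ by Kodaira vanishing.

Remove the root subgroups of $R$ one at a time, in order of nondecreasing height. This gives subgroups $R=R_0\supset\dots\supset R_l=1$, normal in $B$, with $R_i/R_{i+1}\cong\mathbb G_a$.

If $F$ is a principal $SR_i$-bundle, then $F/SR_{i+1}$ is a bundle of affine lines, that is, a torsor under a line bundle. It has a section by the vanishing above. So $F$ reduces to $SR_{i+1}$, and we conclude by induction. ∎

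## 4. Proof of the Theorem

If $X=\mathbb P^1$, then $E\cong G[\lambda]$ and there is nothing to prove. Assume $\dim X\ge2$.

Let $\mathfrak g=\bigoplus\mathfrak g_k$ be the weight decomposition under $\lambda$. The parabolic subgroup $P=\bigcap_{d_j>0}P_j$ has Lie algebra $\mathfrak p=\bigoplus_{k\ge0}\mathfrak g_k$. (If $\lambda=0$, then $P=G$.) Let $R$ be its unipotent radical and put $S=\lambda(\mathbb G_m)$. We reduce the structure group along
$$G\supset P\supset SR\supset S.$$

**Step 1: from $G$ to $P$.** Put $A=q^*\operatorname{ad}E$. On each fibre $C$ of $p$, an isomorphism $q^*E|_C\cong G[\lambda]$ gives
$$A|_C\cong\bigoplus_k\mathfrak g_k\otimes\mathcal O(k).$$
The global sections generate exactly the summands with $k\ge0$. By (D), $p^*p_*A\to A$ is therefore a map of vector bundles of constant rank. Its image is a subbundle whose fibres are conjugates of $\mathfrak p$.

The variety of conjugates of $\mathfrak p$ is $G/P$, so $E/P$ is closed in a Grassmann bundle of $\operatorname{ad}E$. Our subbundle thus defines an $X$-morphism
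$$s:U\to E/P.$$
On each $C$, it is the reduction $P[\lambda]\subset G[\lambda]$.

For $d_j>0$, let $s_j:U\to E/P_j$ be the projection of $s$. The bundle $s_j^*T_{(E/P_j)/X}|_C$ is associated with $P[\lambda]$ and the module $\mathfrak g/\mathfrak p_j$, so it is
$$\bigoplus_{\alpha\in\Phi_j}\mathcal O(-\langle\alpha,\lambda\rangle).$$
All these degrees are negative, and exactly $m_j$ of them equal $-1$. Lemma 1 gives $\dim s_j(U)\le\dim X+m_j$.

It follows that $s_j$ is constant on the general fibre of $q$. For $d_j=1$, this is $(*)$. For $d_j\ge2$, we have $m_j=0$, so the general fibre has finite image, and it is connected.

The map $G/P\to\prod_{d_j>0}G/P_j$ is injective, so $s$ is also constant on the general fibre of $q$. By Lemma 2, $s$ descends to a section of $E/P\to X$. This is a reduction $E_P$ of $E$ to $P$, with $q^*E_P|_C\cong P[\lambda]$ for every $C$.

**Step 2: from $P$ to $SR$.** The centralizer of $S$ is a Levi factor of $P$, so $SR$ is normal in $P$. Thus $E_P/SR$ is a principal bundle for the linear algebraic group $P/SR$.

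The composite of $\lambda$ with $P\to P/SR$ is trivial, so this bundle is trivial on every $C$. By (A) and Lemma 3, it has a section. Hence $E_P$ reduces to $SR$.

**Step 3: from $SR$ to $S$.** Apply Lemma 4. ∎

## 5. The other theorems announced in [MOS]

**Sections** ([MOS, Corollary 3.10]). *A flag bundle on a Fano manifold of Picard number one is diagonalizable if and only if it has a section.*

A section is a reduction to $B$. Apply Lemma 4 with $SR=B$, or Grothendieck's theorem if $X=\mathbb P^1$. The converse holds because $T\subset B$.

**Triviality** ([MOS, Theorem 5.5]). *On a projective manifold chain connected by finitely many unsplit families of rational curves, a flag bundle is trivial if and only if it has tag zero on all their curves.*

The base is simply connected by (C), so the flag bundle has the form $E/B$. Apply Lemma 3 to $E$. The converse is clear.

**Grauert–Mülich** ([MOS, Theorem 6.12]). *Keep the hypotheses of the Theorem except $(*)$, and put $Q=\bigcap_{d_j\ge2}P_j$. Then the canonical map $U\to E/Q$ descends to a section over $X$.*

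Step 1 shows, without using $(*)$, that each $s_j$ with $d_j\ge2$ is constant on the general fibre of $q$. The same then holds for $U\to E/Q$, and Lemma 2 applies.
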